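\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm,geometry,enumerate}

\DeclareMathOperator{\Pic}{Pic}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Jb}{\overline{\mathcal{J}}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\PD}{\mathcal{P}_D}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\half}{\tfrac12}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{fact}{Fact}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\begin{document}

\title{The ample cone of compactified universal Jacobians}
\author{Claude}
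\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we compute the nef cone of every compactified universal Jacobian of genus at least $3$ in terms of the nef cone of the moduli space of stable pointed curves. The only further conditions are those that define the Kass--Pagani stability polytope and a finite list of explicit inequalities. In particular, we obtain the ample cone of Caporaso's compactification in all degrees and all genera $3\le g\le 44$. We apply the result to describe the Mori cone, and to show that any morphism to a projective variety contracts the same curves of the universal Jacobian as a map that forgets part of the data.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we study the question of which divisors on a compactified universal Jacobian are ample. The universal Jacobian $\J^d_{g,n}$ parameterizes line bundles of degree $d$ on smooth $n$-pointed curves of genus $g$. It was first compactified, for $n=0$, by Caporaso \cite{cap}. Kass--Pagani \cite{kp} described an affine space $V^d_{g,n}$ of stability conditions $\phi$, each giving a compactification
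\[
p\colon \Jb_{g,n}(\phi)\to\Mb_{g,n},
\]
and they decomposed $V^d_{g,n}$ into polytopes on which the compactification is constant.

For $\Mb_{g,n}$ itself the question is Mumford's. Cornalba--Harris \cite{ch} answered it in the plane spanned by $\lambda$ and $\delta$. Gibney--Keel--Morrison \cite{gkm} proved that a divisor is nef if and only if it has nonnegative degree on finitely many curves, the \emph{F-curves}, and it is nef on one copy of $\Mb_{0,g+n}$.

Less is known for $\Jb_{g,n}(\phi)$. The Picard group was computed by Melo--Viviani \cite{mv} for $n=0$ and by Viviani \cite{viv} in general. Some ample classes come from GIT \cite{cap,bfmv}, and others come from twisting the relative polarizations of \cite{est,fpv,viv} by a sufficiently ample class from the base. To our knowledge the ample cone does not appear in the literature for any $g\ge3$.

In Section~\ref{sec:theta} we attach to each $x\in\R^n$ a class $\theta_x$ on $\Jb_{g,n}(\phi)$ that restricts to the theta divisor on the Jacobian of a smooth curve. These classes span the Picard group modulo pullbacks from $\Mb_{g,n}$. The space $\R^n$ is a factor of $V^d_{g,n}$, and the stability polytope of $\phi$ determines a compact polytope $\PD(\phi)\subset\R^n$. Our main result is the following.

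\begin{theorem*}
Let $g\ge3$. The nef classes on $\Jb_{g,n}(\phi)$ are exactly the classes $t\theta_x+p^*E$ such that $t\ge0$, $x\in\PD(\phi)$, the class $E$ is nef on $\Mb_{g,n}$, and
\[
E\cdot R\ \ge\ t\,c_x(R)\qquad\text{for every F-curve }R.
\]
Here the $c_x(R)$ are explicit nonnegative piecewise quadratic functions of $x$.
\end{theorem*}

This is Theorem~\ref{thm:main}, where the inequalities are written out. The parameter $\phi$ may be degenerate, so the result covers Caporaso's space in every degree. In Corollary~\ref{cor:V} we extend it to all the modular compactifications classified by Fava--Pagani--Viviani \cite{fpv}.

We do not determine the nef cone of $\Mb_{g,n}$. That cone is the face $t=0$ of ours, so any answer has to involve it. It is cut out by the F-curves when $n=0$ and $g\le44$, and when $g+n\le 8$ \cite{gkm,fm}, and in these cases the theorem is a finite list of inequalities. The F-conjecture predicts this for all $(g,n)$, but a counterexample was recently announced in \cite{false}. Our result does not use the conjecture. It shows that, however complicated the Mori cone of $\Mb_{g,n}$ may be, passing to the Jacobian introduces only finitely many new generators.

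\begin{theorem*}
For $g\ge 3$ and $\phi$ nondegenerate, the Mori cone of $\Jb_{g,n}(\phi)$ is generated by finitely many explicit rational curves and the image of the Mori cone of $\Mb_{0,g+n}$. It is polyhedral if and only if the Mori cone of $\Mb_{g,n}$ is polyhedral.
\end{theorem*}

This is Corollary~\ref{cor:mori}. As a second application we describe morphisms out of the projective moduli space $\overline J_{g,n}(\phi)$ of $\Jb_{g,n}(\phi)$. We call a \emph{tautological projection} the constant map, or one of the maps that send $(C,p_1,\dots,p_n,L)\in\J^d_{g,n}$ to
\begin{equation}\label{eq:taut}
\bigl(C,(p_j)_{j\in T}\bigr)\qquad\text{or}\qquad\Bigl(C,(p_j)_{j\in T},\,L\bigl(-\textstyle\sum_{j\notin T}a_jp_j\bigr)\Bigr)
\end{equation}
for some $T\subseteq\{1,\dots,n\}$ and some integers $a_j$.

\begin{theorem*}
Let $g\ge3$. On $\J^d_{g,n}$, any morphism from $\overline J_{g,n}(\phi)$ to a projective variety contracts the same curves as some tautological projection. In particular, a birational morphism contracts only curves in the boundary.
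\end{theorem*}

This is Theorem~\ref{thm:morphisms}, the analogue for Jacobians of \cite[Theorem~0.9]{gkm}.

The proof of the main theorem has two parts. First, semistability provides a flow of size at most $\frac12$ on the dual graph. Using this flow and the Hodge index theorem, we bound the degree of $\theta_x$ on any family from below by the degree of an explicit divisor on a moduli space of curves. Second, this bound is concave in the flow, so on rational components it is enough to study extreme flows. For those the bound is attained, by sheaves that fail to be locally free at as many nodes as possible, and its positivity can be tested on F-curves.

\subsection{Organization of the paper}
Section~\ref{sec:background} recalls the results we use on stability and on $\Mb_{g,n}$. Section~\ref{sec:theta} introduces the classes $\theta_x$, and Section~\ref{sec:degree} proves the lower bound and its sharpness. The main theorem is proved in Section~\ref{sec:nef} and applied in Section~\ref{sec:applications}. Section~\ref{sec:appendix} is an appendix on divisors in genus $0$.

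\subsection{Conventions}
We work over $\mathbb C$ and fix $g\ge3$, $n\ge0$ and $d\in\Z$. We set $\chi:=d+1-g$ and $[n]:=\{1,\dots,n\}$, and we write $y_S:=\sum_{j\in S}y_j$. Divisor classes have real coefficients and are written additively. A \emph{curve in} a stack is a morphism from a smooth connected projective curve $B$. A class is \emph{nef} if it has nonnegative degree on all curves, and we replace $B$ by a finite cover whenever convenient.

For $y$ in $\R$ or $\R/\Z$, we let $\|y\|$ be the distance from $y$ to the nearest integer, and we set
\[
\beta(y):=\|y\|\,(1-\|y\|)=\tfrac14-\|y+\half\|^2.
\]
Being a concave increasing function of $\|y\|$ that vanishes at $0$, the function $\beta$ is subadditive.

\section{Background}\label{sec:background}

\subsection{Stability conditions}
By \cite[Theorem~1]{kp}, the space $V^d_{g,n}$ consists of the real line bundles of fiberwise degree $d$ on the universal curve, modulo pullbacks from $\Mb_{g,n}$. For a subcurve $Y$ of a stable pointed curve $C$, let $\phi(Y)$ be the degree of $\phi$ on $Y$, and let $\bar\phi(Y):=\phi(Y)-\frac12\deg_Y\omega_C$. A rank~$1$ torsion-free sheaf $F$ with $\chi(F)=\chi$ is \emph{$\phi$-semistable} if
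\begin{equation}\label{eq:ss}
\chi(F_Y)\ge\bar\phi(Y)\qquad\text{for all subcurves }Y,
\end{equation}
where $F_Y$ is the restriction of $F$ to $Y$ modulo torsion. As for any polarization on a connected nodal curve, it is enough to check \eqref{eq:ss} when $Y$ is \emph{elementary}, that is, when $Y$ and the complementary subcurve $Y^c$ are connected.

An elementary subcurve has \emph{type} $(\alpha,i,S)$ if it meets $Y^c$ in $\alpha$ nodes, has arithmetic genus $i$, and carries the markings $S$. Every $\phi$ can be written as
\begin{equation}\label{eq:phi}
\phi=k\,\omega+\sum_{j=1}^nx_j\Sigma_j+W,\qquad k=k(x):=\frac{d-x_{[n]}}{2g-2},
\end{equation}
where the $\Sigma_j$ are the marked sections and $W$ is a combination of components of the universal curve over the divisors of reducible curves. We write $x=x(\phi)\in\R^n$; this is the factor called $D_{g,n}$ in \cite{kp}. The multidegree of $W$ only moves degree across separating nodes, so
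\[
\phi(Y)=k(2i-2+\alpha)+x_S\qquad\text{if $Y$ has type $(\alpha,i,S)$ with }\alpha\ge2 .
\]
The values $\phi_{i,S}$ of $\phi$ on subcurves of type $(1,i,S)$ form its \emph{separating part}. The separating part and $x(\phi)$ can be chosen independently, and together they determine $\phi$.

\subsection{Compactified universal Jacobians}
Let $\Jb_{g,n}(\phi)$ be the $\mathbb G_m$-rigidified stack of $\phi$-semistable sheaves on stable pointed curves. It is a proper Deligne--Mumford stack when $\phi$ is \emph{nondegenerate}, that is, when $\bar\phi(Y)\notin\Z$ for all elementary $Y$.

\begin{fact}\label{fact:J}
\begin{enumerate}
\item The stack $\Jb_{g,n}(\phi)$ is smooth, the morphism $p$ is flat, and line bundles are dense in its fibers \cite{cmkv}.
\item The stack has a projective good moduli space $\overline J_{g,n}(\phi)$, which up to isomorphism depends only on $x(\phi)$ \cite{fpv,viv}.
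\item The group $\Pic(\J^d_{g,n})/\Pic(\Mm_{g,n})$ has rank $n+1$ \cite{fv}, \cite[Theorem~B]{viv}.
\end{enumerate}
\end{fact}

By the second part we may assume, as we do from now on, that the $\phi_{i,S}$ are rational and do not lie in $\frac12+\Z$. The one exception is $n=0$ and $2i=g$, where $\phi_{i,S}=d/2$ is forced.

\begin{definition}
For $x\in\R^n$, let $\phi_x\in V^d_{g,n}$ have the same separating part as $\phi$ and satisfy $x(\phi_x)=x$. We define
\[
\PD(\phi):=\bigl\{x\in\R^n:\ \bar\phi_x(Y)\le\lceil\bar\phi(Y)\rceil\text{ for all elementary $Y$ with }\alpha\ge2\bigr\}.
\]
\end{definition}

This is a rational polytope containing $x(\phi)$. For $\phi$ nondegenerate it is the closure of the projection of the stability polytope of $\phi$. By \eqref{eq:ss}, if $x\in\PD(\phi)$ then every $\phi$-semistable sheaf is $\phi_x$-semistable.

A family $(C,F)$ of sheaves is equivalent to its \emph{quasistable model} $(X,L)$, see \cite{ep}. Here $X\to C$ inserts an \emph{exceptional} rational curve at each node of a fiber where $F$ is not locally free, and $L$ is a line bundle of degree $1$ on exceptional curves whose direct image is $F$. Semistability says that $|\deg_Z(L-\phi)|\le\frac12\#(Z\cap Z^c)$ for all subcurves $Z$ of a fiber of $X$. By the max-flow min-cut theorem, the dual graph of such a fiber carries a \emph{flow}: a real function $z$ on half-edges such that
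\begin{equation}\label{eq:flow}
z_h+z_{h'}=0\ \text{ for each edge }\{h,h'\},\qquad|z_h|\le\half,\qquad\sum_{h\text{ at }v}z_h=\deg_v(L-\phi).
\end{equation}
This description of semistability goes back to Oda--Seshadri \cite{os}.

\subsection{Moduli of curves}\label{sec:curves}
Let $\Gamma$ be a stable graph and let $v$ be a vertex, of genus $g(v)$ and with $n(v)$ half-edges, markings included. We write $\Mb_v:=\Mb_{g(v),n(v)}$, and we let $\xi_v\colon\Mb_v\to\Mb_{g,n}$ be the map that attaches fixed smooth curves at the other vertices. A curve $B$ in $\Mb_{g,n}$ with generic dual graph $\Gamma$ gives, after a finite cover, a curve in each $\Mb_v$, and $E\cdot B=\sum_v\xi_v^*E\cdot B$ for every class $E$.

The half-edges at $v$ are partitioned into \emph{branches}: two lie in the same branch if they form a loop or lead to the same connected component of $\Gamma\setminus v$. A marking is a branch by itself. We call $\Gamma$ a \emph{star} with center $v$ if $g(v)=0$ and every edge has an endpoint at $v$. The \emph{flag map} $\Mb_{0,g+n}\to\Mb_{g,n}$ is the map $\xi_v$ of the star with $g$ unmarked tails of genus $1$.

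The \emph{F-curves} are the family of elliptic tails, and the maps $\xi_v$ of the stars with $n(v)=4$, which we call \emph{rational} F-curves. Write
\[
E=a\lambda-b_\irr\delta_\irr-\sum b_{i,S}\,\delta_{i,S},\qquad\text{where }\delta_{0,\{j\}}:=-\psi_j\text{ and }b_{i,S}=b_{g-i,S^c}.
\]
By \cite[Theorems~2.1, 2.2]{gkm}, the rational F-curves with fewer than four branches have the following degrees. Here and below $(i,S)$ and $(i',S')$ are different from $(0,\emptyset)$.
\[
\begin{array}{lll}
\text{sizes of the branches}&E\cdot R&\text{range}\\ \hline
(4)&b_\irr&\\
(1,3)&b_{i,S}&i\le g-2\\
(2,2)&2b_\irr-b_{i,S}&1\le i\le g-1\\
(1,1,2)&b_{i,S}+b_{i',S'}-b_{i+i',S\cup S'}&i+i'\le g-1,\ S\cap S'=\emptyset
\end{array}
\]
Those with four branches parameterize curves of compact type. Thus $\delta_\irr\cdot R\le0$ for every rational F-curve $R$, and the same is true in every genus.

\begin{fact}[{\cite[Theorems~0.3, 0.6, 0.8, 0.9]{gkm}}]\label{fact:gkm}
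\begin{enumerate}
\item In every positive genus, a class on the moduli space of stable pointed curves is nef if and only if it has nonnegative degree on all F-curves and its pullback by the flag map is nef.
\item The image of the Mori cone of $\Mb_{0,g+n}$ is a face of the Mori cone of $\Mb_{g,n}$.
\item A nonzero rational nef class on $\Mb_{g,n}$ is the pullback of a class on some $\Mb_{g,T}$, with $T\subseteq[n]$, that has positive degree on every nonconstant curve meeting $\Mm_{g,T}$.
\end{enumerate}
\end{fact}

(The tails of the flag map are nodal in loc.~cit., which makes no numerical difference.)

\section{The theta classes}\label{sec:theta}

In this section we introduce coordinates on the Picard group and test nefness on the fibers of $p$. Let $L$ be the line bundle on the universal quasistable model, and let $\langle\ ,\ \rangle$ be the Deligne pairing.

\begin{definition}
For $x\in\R^n$ we define
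\[
\theta_x:=-\half\langle L-\phi_x,L-\phi_x\rangle-\half\sum\|\phi_{i,S}\|^2\,\delta_{i,S},
\]
where the sum runs over the divisors of reducible curves in $\Mb_{g,n}$.
\end{definition}

Since $L-\phi_x$ has fiberwise degree $0$, twisting it by a class from the base does not change the pairing. So $\theta_x$ is well defined on $\Jb_{g,n}(\phi)$. On the Jacobian of a smooth curve it is numerically the theta divisor. It is a polynomial in $x$ whose quadratic term is a pullback by $p$, so $x\mapsto\theta_x$ is affine modulo pullbacks.

\begin{lemma}\label{lem:vertical}
For every type of elementary subcurve $Y$ with $\alpha\ge2$ there is a rational curve $B_Y$ in a fiber of $p$ such that, for all $x\in\R^n$,
\[
\theta_x\cdot B_Y=\lceil\bar\phi(Y)\rceil-\bar\phi_x(Y).
\]
\end{lemma}

\begin{proof}
Take $Y$ and $Y^c$ smooth, meeting at $q_1,\dots,q_\alpha$. Choose line bundles $L_1$ on $Y$ and $L_2$ on $Y^c$ of total degree $d$ with $\chi(L_1)=\lceil\bar\phi(Y)\rceil$. Blow up $Y^c\times\mathbb P^1$ at $\alpha$ points $(q_e,s_e)$ with the $s_e$ distinct, and let $Z$ be the exceptional divisor. Glue the result to $Y\times\mathbb P^1$ along the sections given by the $q_e$. The line bundles $L_2(-Z)$ and $L_1\boxtimes\mathcal O(-1)$ have degree $-1$ on these sections, so they glue to a line bundle $L$.

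This is the quasistable model of a family of sheaves. Each of them is locally free at $\alpha-1$ or more nodes, so $\chi(F_Y)=\lceil\bar\phi(Y)\rceil$ and $\chi(F_{Y^c})\ge\chi+1-\lceil\bar\phi(Y)\rceil\ge\bar\phi(Y^c)$. The family is therefore $\phi$-semistable. Finally,
\[
-\half(L-\phi_x)^2=\tfrac\alpha2+\deg L_1-\phi_x(Y)=\chi(L_1)-\bar\phi_x(Y).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:pic}
The classes $\theta_x$ span the real Picard group of $\Jb_{g,n}(\phi)$ modulo pullbacks by $p$. A class that is nef on the Jacobian of a smooth curve and has nonnegative degree on all the $B_Y$ equals $t\theta_x+p^*E$ for some $t\ge0$, some $x\in\PD(\phi)$ and some $E$.
\end{proposition}

\begin{proof}
A general curve in a boundary divisor of $\Mb_{g,n}$ has one semistable multidegree of line bundles, or two that are exchanged by monodromy when $n=0$ and $2i=g$. By Fact~\ref{fact:J}(1) the preimage of each boundary divisor is irreducible. By Fact~\ref{fact:J}(3) the real Picard group modulo pullbacks then has dimension at most $n+1$.

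Let $\epsilon_1,\dots,\epsilon_n$ be the standard basis of $\R^n$, and consider $D=t\theta_0+\sum y_j(\theta_{\epsilon_j}-\theta_0)$. On a smooth Jacobian it is $t$ times the theta divisor. If $Y$ has type $(2,0,\{j\})$ then $\bar\phi_x(Y)=x_j$, so for $t=0$ the degrees of $D$ on $B_Y$ and $B_{Y^c}$ are $-y_j$ and $y_j$. Hence these $n+1$ classes form a basis modulo pullbacks.

The hypotheses of the second statement now give $t\ge0$, and they give $y=0$ when $t=0$. When $t>0$ the class equals $t\theta_x$ modulo pullbacks for $x=y/t$, and Lemma~\ref{lem:vertical} gives $x\in\PD(\phi)$.
\end{proof}

\begin{remark}\label{rem:descent}
The stack $\Jb_{g,n}(\phi)$ and the variety $\overline J_{g,n}(\phi)$ have the same nef cone, even when $\phi$ is degenerate. For rational $x\in\PD(\phi)$, Riemann--Roch identifies $\theta_x$, modulo pullbacks, with a multiple of the determinantal polarization of $\overline J_{g,n}(\phi_x)$, see \cite{viv}. The inclusion of stacks gives a morphism $\overline J_{g,n}(\phi)\to\overline J_{g,n}(\phi_x)$, so $\theta_x$ descends to $\overline J_{g,n}(\phi)$. Taking convex combinations, the same holds for all $x\in\PD(\phi)$, and hence for all nef classes. Moreover, every curve in $\overline J_{g,n}(\phi)$ lifts to the stack after a finite cover, by semistable reduction \cite{est}.
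\end{remark}

\section{The degree of the theta classes in families}\label{sec:degree}

In this section we fix $x\in\PD(\phi)$ and $k=k(x)$. The following definition is a real version of the weightings in Pixton's formula for the double ramification cycle \cite{jppz}.

\begin{definition}
A \emph{weighting} of a stable graph $\Gamma$ is a function $w$ from the half-edges, markings included, to $\R/\Z$ such that the $j$-th marking has weight $x_j-k$, the two weights on each edge add up to $0$, and
\[
\sum_{h\text{ at }v}w_h=-k\,(2g(v)-2+n(v))\qquad\text{for every vertex }v.
\]
It is \emph{extreme at $v$} if in each branch at $v$ at most one weight is different from $\frac12$.
\end{definition}

The weightings form a torsor under $H_1(\Gamma,\R/\Z)$, so the total weight of a branch does not depend on $w$. A half-edge leading through a separating node to a subcurve of type $(1,i,S)$ has weight
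\[
\tau_{i,S}:=k(2i-1)+x_S,
\]
and the $j$-th marking has weight $\tau_{0,\{j\}}$.

A divisor $\Delta$ of reducible curves in $\Mb_v$ corresponds to splitting $v$ into two vertices joined by a new edge. The weighting extends uniquely, with weights $\pm w_\Delta$ on that edge. We say that $\Delta$, or a half-edge $h$ that is not a marking, is \emph{cyclic} if its edge lies on a cycle of the whole graph.

\begin{definition}
We define a class on $\Mb_v$ by
\[
\Lambda_{v,w}:=\half\sum_{\Delta\text{ cyclic}}\|w_\Delta\|^2\,\delta_\Delta-\half\sum_{h\text{ cyclic, at }v}\|w_h\|^2\,\psi_h .
\]
\end{definition}

\begin{proposition}\label{prop:bound}
Let $B$ be a curve in $\Jb_{g,n}(\phi)$ whose general stable curve has dual graph $\Gamma$. Then there is a weighting $w$ of $\Gamma$ such that
\[
\theta_x\cdot B\ \ge\ \sum_v\Lambda_{v,w}\cdot B .
\]
\end{proposition}

\begin{proof}
Let $(X\to B,L)$ be the quasistable model and set $M:=L-\phi_x$. The family is $\phi_x$-semistable, so we can choose a flow $z$ as in \eqref{eq:flow}, for $\phi_x$, on the dual graph of the general fiber of $X$. After a finite cover, $X$ is glued from families of nodal curves with smooth general fiber, one for each vertex $v$, along disjoint sections $\sigma_h$. Let $X_v$ be the minimal resolution of the $v$-th family. The class
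\[
N_v:=M|_{X_v}-\sum_{h\text{ at }v}z_h\sigma_h
\]
has fiberwise degree $0$. (In this proof $h$ never denotes a marking.) We have
\[
(M|_{X_v})^2=N_v^2+2\sum_h z_h\,M\cdot\sigma_h-\sum_h z_h^2\sigma_h^2.
\]
When we sum over $v$, the middle terms cancel edge by edge, and we obtain
\begin{equation}\label{eq:split}
-M^2=\sum_v\Bigl(-N_v^2+\sum_{h\text{ at }v}z_h^2\,\sigma_h^2\Bigr).
\end{equation}

If $v$ is exceptional, then $X_v$ is a $\mathbb P^1$-bundle with two disjoint sections, and $z=\frac12$ on both. Their self-intersections are opposite and $N_v^2=0$, so $v$ contributes $0$. Removing these vertices, we may regard $z$ modulo $\Z$ as a function on the half-edges of $\Gamma$. By \eqref{eq:phi} it agrees on cyclic half-edges with a weighting $w$.

Now let $v$ be nonexceptional. For each separating node $e$ of a fiber of $X_v$, let $V_e$ be one of the two parts into which $e$ cuts that fiber. Then $V_e^2=-1$ and $V_e\cdot V_{e'}=0$ for $e\ne e'$. Setting $N_v':=N_v+\sum_e(N_v\cdot V_e)V_e$, we find
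\begin{equation}\label{eq:hodge}
-N_v^2=-(N'_v)^2+\sum_e(N_v\cdot V_e)^2\ \ge\ \sum_e\|N_v\cdot V_e\|^2 .
\end{equation}
Indeed $N'_v$ has fiberwise degree $0$, so $(N_v')^2\le0$ by the Hodge index theorem.

The nodes $e$ are of two kinds. Those of the first kind lie on a rational chain that is contracted to a section $\sigma_h$ in the stable pointed model of $X_v$. For each $h$ there are $-\sigma_h^2-\psi_h\cdot B$ of them, and they satisfy $\|N_v\cdot V_e\|=\|z_h\|=|z_h|$. Those of the second kind lie over a separating node of the stable pointed model. For each $\Delta$ there are $\delta_\Delta\cdot B$ of them, and $N_v\cdot V_e$ is congruent modulo $\Z$ to $-\phi_x(V_e)-\sum z_h$, the sum being over the sections that meet $V_e$. Hence $\|N_v\cdot V_e\|$ is a number $r_\Delta$ that depends only on $\Delta$. Substituting in \eqref{eq:split} gives
\[
-M^2\ \ge\ \sum_v\Bigl(\sum_\Delta r_\Delta^2\,\delta_\Delta-\sum_{h\text{ at }v}\|z_h\|^2\psi_h\Bigr)\cdot B .
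\]
In the cyclic terms $r_\Delta=\|w_\Delta\|$ and $\|z_h\|=\|w_h\|$, so they add up to $2\sum_v\Lambda_{v,w}\cdot B$. Every other term belongs to a separating node of the whole curve, say of type $(i,S)$, and has coefficient $\|\phi_{i,S}\|^2$. By the formula for the restriction of $\delta_{i,S}$ to a stratum, these terms add up to $\sum\|\phi_{i,S}\|^2\delta_{i,S}\cdot B$. The claim follows from the definition of $\theta_x$.
\end{proof}

For generically smooth families the proposition says $\theta_x\cdot B\ge0$. This is the familiar positivity of the N\'eron--Tate height, compare \cite{hain}. We now show that the bound is attained.

\begin{proposition}\label{prop:lift}
\begin{enumerate}
\item Let $\Gamma$ be a star with center $v$. Then $\xi_v$ has a lift $\tilde\xi_v\colon\Mb_v\to\Jb_{g,n}(\phi)$, independent of $x\in\PD(\phi)$, such that $\tilde\xi_v^*\theta_x=\Lambda_{v,w}$ for a weighting $w$ that is extreme at $v$.
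\item A pencil of elliptic tails has a lift on which $\theta_x$ has degree $0$ for all $x\in\PD(\phi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Choose a spanning tree of $\Gamma$. In the family $C\to\Mb_v$ defining $\xi_v$, normalize the nodes given by the edges outside the tree. We obtain $\nu\colon C'\to C$, where $C'$ is a family of compact type: it is the universal curve of $\Mb_v$ with fixed smooth curves attached at one point each.

For each edge of the tree, and for each boundary divisor of $\Mb_v$, choose one side $Y$ of the corresponding node of $C'$. There is a line bundle $L'$ on $C'$ with fiberwise Euler characteristic $\chi$ and with $\chi(L'_Y)=\lceil\bar\phi(Y)\rceil$ for all these $Y$. To construct it, take a multiple of a section on the universal curve, and twist it by components of the universal curve over the boundary divisors. Each such twist moves degree across one node only. On each fixed curve take a constant line bundle, twisted from the base so that it can be glued.

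We have $\chi(L'_{Y^c})=\chi+1-\lceil\bar\phi(Y)\rceil\ge\bar\phi(Y^c)$. So \eqref{eq:ss} holds for all elementary subcurves of the fibers of $C'$, and therefore for all their subcurves. It follows that $\nu_*L'$ is $\phi$-semistable, and it defines $\tilde\xi_v$.

Curves that meet the interior of $\Mb_v$ span its space of $1$-cycles, so it is enough to prove that \eqref{eq:hodge} is an equality for them. On the quasistable model of any fiber, a flow equals $\pm\frac12$ on the edges that meet exceptional vertices. The remaining edges form a tree, so the flow is unique. In particular $w$ is extreme at $v$. By uniqueness, $N_v\cdot V_e$ is the value at $e$ of the flow of the special fiber, so $|N_v\cdot V_e|\le\frac12$. The class $N'_v$ has degree $0$ on all components of fibers of a genus $0$ fibration, so $(N_v')^2=0$. On a fixed component, $N$ is the sum of a constant class of degree $0$ and a multiple of a fiber, so $N^2=0$.

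(2) Choose the degrees as in (1), using a multiple of the attaching section $\sigma$ on the elliptic surface. On that surface $\phi_x$ is also a combination of $\sigma$ and a fiber. Thus $N$ is a multiple of a fiber and \eqref{eq:hodge} is an equality. There are no cyclic terms, so the degree is $0$.
\end{proof}

\section{The nef cone}\label{sec:nef}

We keep $x\in\PD(\phi)$ and $k=k(x)$.

\begin{definition}\label{def:c}
For a rational F-curve $R$, given by a star with center $v$, we set
\[
c_x(R):=\max_w\,\bigl(-\deg\Lambda_{v,w}\bigr),
\]
where $w$ runs over the weightings of the star. For the family of elliptic tails we set $c_x(R):=0$.
\end{definition}

Here is the main result of the paper.

\begin{theorem}\label{thm:main}
A class on $\Jb_{g,n}(\phi)$ is nef if and only if it equals $t\theta_x+p^*E$, where $t\ge0$, $x\in\PD(\phi)$, the class $E$ is nef on $\Mb_{g,n}$, and $E\cdot R\ge t\,c_x(R)$ for all F-curves $R$.

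For $E$ nef, the last condition is equivalent to the inequalities
\begin{align*}
b_\irr&\ge\tfrac t2\,(1-\|k\|)^2,\\
b_{i,S}&\ge\tfrac t2\Bigl(\half+\|\tau+2k\|^2-\|k\|^2-2\|\tau+k+\half\|^2\Bigr),\\
2b_\irr-b_{i,S}&\ge\tfrac t2\Bigl(\half+\|\tau-k+\half\|^2+\|\tau+k+\half\|^2-\|k\|^2-\|\tau\|^2\Bigr),\\
b_{i,S}+b_{i',S'}-b_{i+i',S\cup S'}&\ge\tfrac t2\Bigl(\tfrac14+\|\tau+\tau'+2k+\half\|^2\\
&\qquad\qquad-\|\tau+k+\half\|^2-\|\tau'+k+\half\|^2\Bigr),
\end{align*}
where $\tau=\tau_{i,S}$, $\tau'=\tau_{i',S'}$, and the indices have the ranges given in Section~\ref{sec:curves}.
\end{theorem}

By Proposition~\ref{prop:bound}, the main point is to prove that the classes $\xi_v^*E+t\Lambda_{v,w}$ are nef. We prepare for this by studying how $\Lambda_{v,w}$ depends on $w$ and how it restricts to strata.

\begin{lemma}\label{lem:concave}
Let $g(v)=0$ and let $B$ be a curve meeting the interior of $\Mb_v$. For every weighting $w$ there is a weighting $w'$, extreme at $v$, with $\Lambda_{v,w'}\cdot B\le\Lambda_{v,w}\cdot B$.
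\end{lemma}

\begin{proof}
Suppose that two half-edges $a,a'$ in one branch have weights different from $\frac12$, and represent these weights in $(-\frac12,\frac12)$. Add to $w$ a multiple $s$ of a simple cycle through $a$ and $a'$. The two weights become $w_a+s$ and $w_{a'}-s$, and we let $s$ vary in the largest interval on which both stay in $[-\frac12,\frac12]$. With a suitable choice of sign, $w_\Delta$ changes by $s$ if $\Delta$ separates $a$ from $a'$. The other weights that occur in $\Lambda_{v,w}$ do not change.

The function $\|y+s\|^2-s^2$ is a minimum of affine functions of $s$, and $\delta_\Delta\cdot B\ge0$. Hence $2\Lambda_{v,w}\cdot B$ is the sum of a concave function of $s$ and of
\[
s^2\Bigl(\sum_{\Delta\text{ separating }a,a'}\delta_\Delta-\psi_a-\psi_{a'}\Bigr)\cdot B,
\]
which is zero by \eqref{eq:rel}. So the minimum is attained at an endpoint, where one more weight equals $\frac12$. Repeating this step proves the lemma.
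\end{proof}

Suppose that $\Gamma'$ is obtained from $\Gamma$ by replacing a vertex $v$ with the stable graph $\Gamma_v$ of a stratum of $\Mb_v$. Let $v'$ be a vertex of $\Gamma_v$, and let $\xi\colon\Mb_{v'}\to\Mb_v$ be the corresponding map.

\begin{lemma}\label{lem:restrict}
Let $w$ be a weighting of $\Gamma$.
\begin{enumerate}
\item If $\Gamma_v$ is a tree, then $\xi^*\Lambda_{v,w}=\Lambda_{v',w'}$ for the unique extension $w'$ of $w$ to $\Gamma'$.
\item If $g(v')=0$ and $n(v')=4$, then $\deg\xi^*\Lambda_{v,w}\ge-c_x(R)$ for an F-curve $R$ that is numerically equivalent to $\xi_{v'}$.
\item We have $c_x(R)\ge0$ for every F-curve $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pullback of $\delta_\Delta$ by $\xi$ is the sum of the boundary divisors of $\Mb_{v'}$ that create a node of type $\Delta$, minus the $\psi$-classes at the nodes of type $\Delta$ that are already present. So, for any extension $w'$, the difference $\Lambda_{v',w'}-\xi^*\Lambda_{v,w}$ consists of the terms of $\Lambda_{v',w'}$ whose edge lies on a cycle of $\Gamma_v$ (after splitting $v'$, in the case of a boundary divisor). This proves (1).

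For (2), average over the extensions $w'$, which form a torsor under the compact group $H_1(\Gamma_v,\R/\Z)$. The weight of an edge on a cycle is uniformly distributed, so its squared norm has mean $\frac1{12}$. The mean of the difference is therefore $\frac1{24}\xi^*\delta_\irr$, which has degree at most $0$ by Section~\ref{sec:curves}. Thus $\deg\xi^*\Lambda_{v,w}\ge\deg\Lambda_{v',w'}$ for some $w'$. Contracting the edges of $\Gamma'$ that do not meet $v'$ gives a star, and changes neither $\Lambda_{v',w'}$ nor the numerical class of $\xi_{v'}$. We take $R$ to be the F-curve of this star.

For (3), apply this argument to the graph $\Gamma$ without edges, for which $\Lambda_{v,w}=0$, with $\Gamma_v$ the star of $R$.
\end{proof}

The following is the key step. Its genus $0$ case adapts the use of subadditive coefficients in \cite{gkm}.

\begin{proposition}\label{prop:key}
Suppose that $t\ge0$, that $E$ is nef, and that $E\cdot R\ge t\,c_x(R)$ for all F-curves $R$. Then
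\[
G_{v,w}:=\xi_v^*E+t\Lambda_{v,w}
\]
is nef on $\Mb_v$ for every stable graph $\Gamma$, every vertex $v$ and every weighting $w$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:restrict}(2), the class $G_{v,w}$ has nonnegative degree on the rational F-curves of $\Mb_v$. On the family of elliptic tails it has the same degree as $E$, by Lemma~\ref{lem:restrict}(1). So it has nonnegative degree on all F-curves of $\Mb_v$.

If $g(v)\ge1$, the pullback of $G_{v,w}$ by the flag map of $\Mb_v$ is a class $G_{v',w'}$ with $g(v')=0$, again by Lemma~\ref{lem:restrict}(1). (If $\Mb_v=\Mb_{1,1}$ we are already done.) By Fact~\ref{fact:gkm}(1) we may therefore assume $g(v)=0$. The degree of $G_{v,w}$ on a curve in the boundary is then a sum of degrees of classes $G_{v',w'}$ on curves meeting the interior of $\Mb_{v'}$. So it is enough to treat a curve $B$ that meets the interior of $\Mb_v$.

If every branch at $v$ is a singleton, then $\Lambda_{v,w}=0$ and we conclude because $E$ is nef. Otherwise, by Lemma~\ref{lem:concave} we may assume that there are two half-edges $a,a'$ in one branch with $w_a=\frac12$. We will show that $G_{v,w}$ is then an effective sum of boundary divisors.

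Let $I$ be the set of the other half-edges at $v$, markings included. For $h\in I$ choose $y_h\in\R$ representing $w_h+k$, and set $y_a:=0$ and $y_{a'}:=-y_I$. Pulling back the expression for $E$ in Section~\ref{sec:curves} term by term, we can write $G_{v,w}=D_f$ in the notation \eqref{eq:Df} of the Appendix. A node that separates $a$ from $a'$ is cyclic, and the one that cuts off $\{a\}\cup S$ has weight $\pm(\frac12+y_S)$. Hence
\[
f(\{a\}\cup S)=b_\irr-\tfrac t2\|\half+y_S\|^2=b+\tfrac t2\beta(y_S)\qquad\text{for all }S\subseteq I,
\]
where $b:=b_\irr-t/8$. For $\emptyset\ne S\subseteq I$ we define $m(S):=f(S)-\frac t2\beta(y_S)$.

Let $S,T\subseteq I$ be disjoint and nonempty. By \eqref{eq:Fdeg}, the degree of $G_{v,w}$ on the F-curve with parts $\{a\}$, $S$, $T$ and the rest is $m(S)+m(T)-m(S\cup T)$. So $m$ is subadditive. Now decompose
\[
G_{v,w}=b\Bigl(\psi_a+\psi_{a'}-\!\!\sum_{\emptyset\ne S\subsetneq I}\!\!\delta_{\{a\}\cup S}\Bigr)+\Bigl(\sum_{h\in I}m(\{h\})\psi_h-\!\!\sum_{S\subseteq I,\,|S|\ge2}\!\!m(S)\delta_S\Bigr)+\tfrac t2H_y,
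\]
where $H_y$ is the class of Lemma~\ref{lem:H}. By \eqref{eq:rel}, the first summand vanishes and the second equals
\[
\sum_{S\subseteq I,\,|S|\ge2}\Bigl(\sum_{h\in S}m(\{h\})-m(S)\Bigr)\delta_S,
\]
whose coefficients are nonnegative. The third is an effective sum of boundary divisors by Lemma~\ref{lem:H}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $D=t\theta_x+p^*E$ satisfies the conditions. For every curve $B$, Propositions~\ref{prop:bound} and~\ref{prop:key} give $D\cdot B\ge\sum_vG_{v,w}\cdot B\ge0$.

Conversely, let $D$ be nef. By Proposition~\ref{prop:pic} we can write $D=t\theta_x+p^*E$ with $t\ge0$ and $x\in\PD(\phi)$. By Lemma~\ref{lem:concave}, the maximum in Definition~\ref{def:c} is attained at an extreme weighting. Any two extreme weightings differ by permuting half-edges within branches, so it is attained at all of them. Hence the degree of $D$ on the lift of $R$ in Proposition~\ref{prop:lift} is $E\cdot R-t\,c_x(R)$, and this is nonnegative. Lemma~\ref{lem:restrict}(3) then gives $E\cdot R\ge0$. The star of the flag map has no cycles, so $\theta_x$ is trivial on the lift of the flag map, and the pullback of $E$ by that map is nef. By Fact~\ref{fact:gkm}(1), the class $E$ is nef.

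It remains to compute $c_x(R)$, which is $0$ when $R$ has four branches. The four weights at $v$ add up to $-2k$. The point $\Delta\in\Mb_{0,4}$ where $h$ and $h'$ collide has $w_\Delta=\pm(w_h+w_{h'}+k)$. An extreme weighting is therefore as follows.
\[
\begin{array}{lll}
\text{branches}&\text{weights at }v&\text{cyclic }w_\Delta\text{, up to sign}\\ \hline
(4)&\half,\ \half,\ \half,\ \half-2k&k,\ k,\ k\\[2pt]
(1,3)&\tau\mid\half,\ \half,\ -\tau-2k&k,\ \tau+k+\half,\ \tau+k+\half\\[2pt]
(2,2)&\half,\ \tau-k+\half\mid\half,\ \half-\tau-k&k,\ \tau\\[2pt]
(1,1,2)&\tau\mid\tau'\mid\half,\ \half-\tau-\tau'-2k&\tau+k+\half,\ \tau'+k+\half
\end{array}
\]
All $\psi_h$ and $\delta_\Delta$ have degree $1$, and this gives the stated inequalities. In the first row we use $\frac34+\|\frac12-2k\|^2-3\|k\|^2=(1-\|k\|)^2$.
\end{proof}

\begin{corollary}
Let $\phi$ be nondegenerate. A class is ample on $\overline J_{g,n}(\phi)$ if and only if it equals $t\theta_x+p^*E$ with $t>0$, with $x$ in the interior of $\PD(\phi)$, with $E$ ample, and with the inequalities of Theorem~\ref{thm:main} strict.
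\end{corollary}

\begin{proof}
By the proof of Proposition~\ref{prop:pic}, the triples $(t,x,E)$ with $t>0$ are continuous coordinates on an open half-space of the N\'eron--Severi space. The ample cone is the interior of the nef cone by Kleiman's theorem.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{The Mori cone}

\begin{corollary}\label{cor:mori}
Let $\phi$ be nondegenerate. The Mori cone of $\overline J_{g,n}(\phi)$ is generated by the curves $B_Y$, the lifts of the F-curves, and the image of the Mori cone of $\Mb_{0,g+n}$ under the lift of the flag map. It is polyhedral if and only if the Mori cone of $\Mb_{g,n}$ is polyhedral.
\end{corollary}

\begin{proof}
The proof that the conditions of Theorem~\ref{thm:main} are necessary uses only these curves and the inequality $t\ge0$. Since $\phi$ is nondegenerate, $t$ is the degree on $B_Y+B_{Y^c}$. The first statement follows by duality.

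The classes $\theta_x$ with $x\in\PD(\phi)$ span modulo pullbacks, and they vanish on the lift of the flag map. So $p_*$ identifies the image of the Mori cone of $\Mb_{0,g+n}$ with the face in Fact~\ref{fact:gkm}(2). That face is polyhedral if the Mori cone of $\Mb_{g,n}$ is. Conversely, the nef cone of $\Mb_{g,n}$ is a face of the nef cone of $\overline J_{g,n}(\phi)$.
\end{proof}

\begin{example}
Let $n=0$, so that $\overline J_{g,0}(\phi)$ is Caporaso's space. There is a single class $\theta$, and $k=d/(2g-2)$. For $g\le44$, the class $E$ is nef exactly when it has nonnegative degree on the F-curves \cite{fm}, so Theorem~\ref{thm:main} is completely explicit. In two degrees it takes a simple form for all $g$.

For $d=0$ and $t\ge0$, the class $t\theta+p^*E$ is nef if and only if $E$ is nef, $b_\irr\ge t/2$, and $2b_\irr-b_i\ge t/2$ for all $i\ge1$.

For $d=g-1$ we find $8c_x(R)=(12\lambda-\delta_\irr)\cdot R$ for every F-curve $R$. Since $12\lambda-\delta_\irr$ is trivial on the flag map, Fact~\ref{fact:gkm}(1) shows that the nef cone is the direct sum of the nef cone of $\Mb_g$ and the ray spanned by $8\theta+12\lambda-\delta_\irr$.
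\end{example}

\subsection{Morphisms to projective varieties}

\begin{theorem}\label{thm:morphisms}
Let $D$ be a rational nef class on $\overline J_{g,n}(\phi)$, for example the pullback of an ample class by a morphism to a projective variety. Then there is a tautological projection $q$ such that a curve $B$ meeting $\J^d_{g,n}$ satisfies $D\cdot B=0$ if and only if $q$ contracts it.
\end{theorem}

\begin{proof}
Write $D=t\theta_x+p^*E$ as in Theorem~\ref{thm:main}. If $t=0$, the claim is Fact~\ref{fact:gkm}(3), with $q$ constant when $E=0$.

Assume $t>0$. Then $t$, $x$ and $E$ are rational and $b_\irr>0$, so Fact~\ref{fact:gkm}(3) applies to $E$ and gives a subset $T\subseteq[n]$. For $j\notin T$ we have $b_{0,\{j\}}=0$, because the F-curve of that degree is contracted by forgetting the $j$-th marking. The second inequality of Theorem~\ref{thm:main}, with $\tau=x_j-k$, becomes
\[
0\ \ge\ 2\beta(x_j)+\beta(k+\half)-\beta(x_j+k+\half).
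\]
The right-hand side is at least $\beta(x_j)$ by subadditivity, so $x_j\in\Z$. Let $q$ be the second map in \eqref{eq:taut}, with $a_j=x_j$.

Let $B$ meet $\J^d_{g,n}$. Then $\theta_x\cdot B\ge0$ by Proposition~\ref{prop:bound}, so $D\cdot B=0$ if and only if $E\cdot B=\theta_x\cdot B=0$. The equality $E\cdot B=0$ says that the $T$-pointed curve $C$ is constant along $B$. Assume this. After a finite cover, the surface $X_v$ in the proof of Proposition~\ref{prop:bound} is a blowup of $C\times B$. All nodes of its fibers are separating, so $|N_v\cdot V_e|\le\frac12$ by semistability, and \eqref{eq:hodge} gives $\theta_x\cdot B=-\frac12(N_v')^2$.

The class $N'_v$ has degree $0$ on all components of fibers, so it is pulled back from $C\times B$. There it differs from a line bundle extending $L(-\sum_{j\notin T}x_jp_j)$ by classes pulled back from the two factors. Hence $-\frac12(N'_v)^2$ is the degree of the theta divisor on the map $B\to\Pic(C)$ defined by this line bundle. This degree vanishes if and only if the map is constant, that is, if and only if $q$ contracts $B$.
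\end{proof}

For a birational morphism, $q$ cannot have positive-dimensional fibers, so $q$ is the identity. Every birational contraction of $\overline J_{g,n}(\phi)$ to a normal projective variety is therefore again a compactification of the universal Jacobian.

\subsection{Other compactifications}
Fava--Pagani--Viviani \cite{fpv} classified all open substacks of the stack of rank~$1$ torsion-free sheaves that have a proper good moduli space over $\Mb_{g,n}$. Each is a stack $\Jb_{g,n}(\sigma)$ defined by inequalities $\chi(F_Y)\ge\sigma(Y)$ on elementary subcurves. Here $\sigma(Y)$ is an integer depending only on the type of $Y$, and $\sigma(Y)+\sigma(Y^c)\in\{\chi,\chi+1\}$. The good moduli space $\overline J_{g,n}(\sigma)$ need not be projective \cite{viv}. It does not depend on the values of $\sigma$ on the types with $\alpha=1$, so we may assume that these values are $\lceil\bar\phi(Y)\rceil$.

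\begin{corollary}\label{cor:V}
Theorem~\ref{thm:main} holds for $\overline J_{g,n}(\sigma)$, with $\PD(\phi)$ replaced by the set of $x$ such that $\bar\phi_x(Y)\le\sigma(Y)$ for all $Y$ with $\alpha\ge2$. If this set is empty, then the nef classes are the pullbacks of nef classes on $\Mb_{g,n}$.
\end{corollary}

\begin{proof}
The proofs of Lemma~\ref{lem:vertical} and Proposition~\ref{prop:pic} apply with $\sigma(Y)$ in place of $\lceil\bar\phi(Y)\rceil$. So a nef class that is not a pullback equals $t\theta_x+p^*E$ with $t>0$ and $x$ in the given set. For such $x$ we have $\Jb_{g,n}(\sigma)\subseteq\Jb_{g,n}(\phi_x)$, which gives a proper surjection $\overline J_{g,n}(\sigma)\to\overline J_{g,n}(\phi_x)$. By Remark~\ref{rem:descent} the class is pulled back from the target, so it is nef if and only if it is nef there. Now apply Theorem~\ref{thm:main} to $\phi_x$.
\end{proof}

\section{Appendix: Divisors in genus zero}\label{sec:appendix}

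Here we collect the formulas on $\Mb_{0,N}$ used in Section~\ref{sec:nef}. For distinct markings $a,a',h$ we have the standard relations
\begin{equation}\label{eq:rel}
\psi_a+\psi_{a'}=\sum_{a\in S,\ a'\notin S}\delta_S,\qquad\qquad\psi_h=\sum_{h\in S,\ a,a'\notin S}\delta_S,
\end{equation}
where the sums run over boundary divisors. Given a function $f$ on the nonempty proper subsets of $[N]$ with $f(S)=f(S^c)$, we set
\begin{equation}\label{eq:Df}
D_f:=\sum_hf(\{h\})\,\psi_h-\sum f(S)\,\delta_S,
\end{equation}
where each boundary divisor $\delta_S=\delta_{S^c}$ is counted once. The degree of $D_f$ on the F-curve given by a partition $S_1\sqcup S_2\sqcup S_3\sqcup S_4$ is
\begin{equation}\label{eq:Fdeg}
f(S_1)+f(S_2)+f(S_3)+f(S_4)-f(S_1\cup S_2)-f(S_1\cup S_3)-f(S_2\cup S_3),
\end{equation}
see \cite[Theorem~2.1]{gkm}.

For rational $y$, the class in the next lemma is proportional to a level one conformal block divisor of type A \cite{fak}, and the lemma is a case of Fedorchuk's effectivity results \cite{fed}. We include a short proof.

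\begin{lemma}\label{lem:H}
Let $y\in\R^N$ have sum $0$, and let $H_y:=D_f$ for $f(S)=\beta(y_S)$. Then $H_y$ is an effective sum of boundary divisors.
\end{lemma}

\begin{proof}
Let $u\in\R^N$ have sum $0$. Multiplying the first relation in \eqref{eq:rel} by $-u_au_{a'}$ and summing over all pairs gives
\begin{equation}\label{eq:quad}
\sum_hu_h^2\,\psi_h=\sum u_S^2\,\delta_S .
\end{equation}
Let $r$ be uniformly distributed in $[0,1)$, and set
\[
u_h:=\lfloor y_1+\dots+y_h+r\rfloor-\lfloor y_1+\dots+y_{h-1}+r\rfloor-y_h .
\]
These numbers have sum $0$. The random integer $u_S+y_S$ has mean $y_S$, so its variance $\mathbb E(u_S^2)$ is at least $\beta(y_S)$. Equality holds when $S$ is a singleton, because the integer then takes only two consecutive values. Taking the mean of \eqref{eq:quad} gives $H_y=\sum\bigl(\mathbb E(u_S^2)-\beta(y_S)\bigr)\delta_S$.
\end{proof}

\begin{thebibliography}{CMKV15}

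\bibitem[BFMV14]{bfmv}
G.~Bini, F.~Felici, M.~Melo, and F.~Viviani, \emph{Geometric invariant theory for polarized curves}, Lecture Notes in Mathematics, vol.~2122, Springer, 2014.

\bibitem[Cap94]{cap}
L.~Caporaso, \emph{A compactification of the universal Picard variety over the moduli space of stable curves}, J. Amer. Math. Soc. \textbf{7} (1994), 589--660.

\bibitem[CMKV15]{cmkv}
S.~Casalaina-Martin, J.~L. Kass, and F.~Viviani, \emph{The local structure of compactified Jacobians}, Proc. Lond. Math. Soc. (3) \textbf{110} (2015), 510--542.

\bibitem[CH88]{ch}
M.~Cornalba and J.~Harris, \emph{Divisor classes associated to families of stable varieties, with applications to the moduli space of curves}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{21} (1988), 455--475.

\bibitem[Est01]{est}
E.~Esteves, \emph{Compactifying the relative Jacobian over families of reduced curves}, Trans. Amer. Math. Soc. \textbf{353} (2001), 3045--3095.

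\bibitem[EP16]{ep}
E.~Esteves and M.~Pacini, \emph{Semistable modifications of families of curves and compactified Jacobians}, Ark. Mat. \textbf{54} (2016), 55--83.

\bibitem[Fak12]{fak}
N.~Fakhruddin, \emph{Chern classes of conformal blocks}, Compact moduli spaces and vector bundles, Contemp. Math., vol.~564, Amer. Math. Soc., 2012, pp.~145--176.

\bibitem[FC26]{false}
\emph{The F-conjecture is false}, preprint, arXiv:2612.44920.

\bibitem[FPV26]{fpv}
M.~Fava, N.~Pagani, and F.~Viviani, \emph{A complete classification of modular compactifications of the universal Jacobian}, arXiv:2603.05455, 2026.

\bibitem[Fed14]{fed}
M.~Fedorchuk, \emph{Semiampleness criteria for divisors on $\overline M_{0,n}$ and on $\overline M_g$}, arXiv:1407.7839, 2014.

\bibitem[FM25]{fm}
M.~Fedorchuk and A.~Mellit, \emph{Symmetric and non-symmetric F-conjectures are equivalent}, arXiv:2507.12434, 2025.

\bibitem[FV22]{fv}
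R.~Fringuelli and F.~Viviani, \emph{The Picard group of the universal moduli stack of principal bundles on pointed smooth curves}, J. Topol. \textbf{15} (2022), 2065--2142.

\bibitem[GKM02]{gkm}
A.~Gibney, S.~Keel, and I.~Morrison, \emph{Towards the ample cone of $\overline M_{g,n}$}, J. Amer. Math. Soc. \textbf{15} (2002), 273--294.

\bibitem[Hai13]{hain}
R.~Hain, \emph{Normal functions and the geometry of moduli spaces of curves}, Handbook of moduli, Vol.~I, Int. Press, 2013, pp.~527--578.

\bibitem[JPPZ17]{jppz}
F.~Janda, R.~Pandharipande, A.~Pixton, and D.~Zvonkine, \emph{Double ramification cycles on the moduli spaces of curves}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{125} (2017), 221--266.

\bibitem[KP19]{kp}
J.~L. Kass and N.~Pagani, \emph{The stability space of compactified universal Jacobians}, Trans. Amer. Math. Soc. \textbf{372} (2019), 4851--4887.

\bibitem[MV14]{mv}
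M.~Melo and F.~Viviani, \emph{The Picard group of the compactified universal Jacobian}, Doc. Math. \textbf{19} (2014), 457--507.

\bibitem[OS79]{os}
T.~Oda and C.~S. Seshadri, \emph{Compactifications of the generalized Jacobian variety}, Trans. Amer. Math. Soc. \textbf{253} (1979), 1--90.

\bibitem[Viv26]{viv}
F.~Viviani, \emph{On the projectivity of compactified universal Jacobians}, arXiv:2608.21994, 2026.

\end{thebibliography}

\end{document}
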